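\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\large\bf Sharp conditions for Lagrange stability\\ of impulsive Duffing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\bf Abstract}\vskip 0.2cm

{\small We study Duffing equations with periodic impulses and polynomial potentials whose coefficients are finite measures in time. We prove that all solutions are bounded if the impulses are small on a critical scale and a weighted Fourier tail of the coefficients is small along one sequence of scales. A thin set of frequencies may be left out of the tail. The scale of the impulses is optimal: a large linear kick, or any polynomial kick of degree at least two, produces an escaping solution. In particular, the boundedness theorem of Shen, Chen and Yuan fails as stated, even for zero coefficients. Without impulses, our criterion contains the recent one of Lai, and it also covers singular measures and lacunary series with no H\"older regularity.}

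\section{Introduction}

A periodic force can feed unlimited energy into a linear spring, because the spring has the same frequency at all amplitudes. The oscillator
\[\ddot x+x^{2n+1}=0,\qquad n\ge1,\]
behaves differently. Its frequency at amplitude $\rho$ is proportional to $\rho^n$, so it leaves a resonance when it gains energy. One may therefore expect it to remain Lagrange stable, that is, to have only bounded solutions, under periodic perturbations. Answering a question of Littlewood \cite{Lit}, Morris \cite{Mor} proved this for the forced cubic oscillator. Dieckerhoff and Zehnder \cite{DZ} proved it for
\[\ddot x+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0\tag{$*$}\]
with smooth 1-periodic coefficients. The smoothness was lowered in \cite{LL,WY,Y98}, while Levi and You \cite{LY} showed that a jump in a coefficient can produce unbounded solutions.

Recently Lai \cite{Lai} found the critical regularity exponent of $p_i$, namely
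\[\beta_i=\frac{i-1}{n}-\frac12 .\]
By \cite[Theorem 2]{Lai}, equation $(*)$ is Lagrange stable if $p_0,p_1\in L^1$, if $p_i\in L^{n/(n+1-i)}$ for $2\le i\le 1+n/2$, and if each remaining $p_i$ is H\"older of some order greater than $\beta_i$ (Lipschitz when $\beta_i=1$). These classes are optimal in the Lebesgue and H\"older scales \cite[Theorem 3]{Lai}.

\medskip
{\it How large may periodic impulses be, and how singular may the coefficients be at the same time, before stability is lost?}
\medskip

We consider this question for
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\ddot x+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0,\quad t\ne t_j,\\[2pt]
\Delta x(t_j)=I_j(x(t_j^-),\dot x(t_j^-)),\qquad
\Delta\dot x(t_j)=J_j(x(t_j^-),\dot x(t_j^-)).
\end{array}\right.
\end{equation}
Chen and Shen \cite{CS} treated smooth coefficients and area-preserving impulses with $I_j=O(\rho^{-n-1-\varepsilon})$ and $J_j=O(\rho^{-1-\varepsilon})$, with matching bounds on derivatives. Building on \cite{Y17}, Shen, Chen and Yuan \cite[Theorem 2.1]{SCY} stated that $I_j=O(1)$ and $J_j=O(\rho^n)$ suffice, with $p_i\in L^1$ for $i\le n$ and $p_i\in C^\gamma$, $\gamma>1-1/n$, for $i>n$. Related impulsive problems are studied in \cite{HSS,NL}.

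The statement in \cite{SCY} cannot be strengthened literally, because it is false. Lai's examples already show that its regularity assumption is insufficient, and we show that its assumption on the impulses is insufficient too. The correct scale is
\[I_j\sim\rho^{1-n},\qquad J_j\sim\rho .\]
We prove stability for impulses that are small on this scale, which gains two powers of $\rho$ over \cite{CS}, and we prove escape for impulses that are large on it. Our hypothesis on the coefficients is weaker than that of \cite{Lai}, so the stability theorem is new also for $(*)$.

Two ideas are taken from earlier work. The selection of an annulus by averaging over the frequency of the oscillator (Lemmas \ref{select} and \ref{final}) follows \cite[Section 2]{Lai}. The nested arcs of Section 8 follow \cite{LY} and \cite{Lai}. What we add to the stability proof is a decomposition of the coefficients into a part removed by a normal form of high order and a part that enters only through its primitive.

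\section{Statement of results}

Let $\T=\R/\mathbb Z$, $y=\dot x$, and
\[\rho(x,y)=\big(x^{2n+2}+(n+1)y^2\big)^{1/(2n+2)},\qquad \eta=\frac1{3n}.\]
Put $\Phi_j(x,y)=(x+I_j(x,y),\,y+J_j(x,y))$. We always assume the following.

\medskip\noindent
{\bf (H)} There are $k\ge0$ impulses per period, with $0<t_1<\dots<t_k<1$, $t_{j+k}=t_j+1$ and $\Phi_{j+k}=\Phi_j$. Each $\Phi_j$ is an area-preserving homeomorphism of $\R^2$. Each $p_i$ is a finite real measure on $\T$ with no atom at the times $t_j$.
\medskip

Solutions are defined in Section 3. Integrable functions are regarded as measures, and an atom of $p_i$ acts as a velocity kick proportional to $x^i$. Write $\hat p_i(m)=\int_\T e^{-2\pi\ii mt}\,dp_i(t)$. The size of the $j$-th impulse is
\[\kappa_j=\limsup_{\rho\to\infty}\ \max_{a+b\le5}\ \rho^{\,a+(n+1)b}
\Big(\rho^{\,n-1}|\partial_x^a\partial_y^bI_j|+\rho^{-1}|\partial_x^a\partial_y^bJ_j|\Big).\]

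\begin{theorem}\label{main}
There is $\delta=\delta(n)>0$ with the following property. Assume {\rm(H)} and:

\noindent{\rm(i)} the functions $I_j,J_j$ are $C^5$ outside a disc, and $\kappa_1+\dots+\kappa_k\le\delta$;

\noindent{\rm(ii)} there are a sequence $N\to\infty$ and finite sets $S_N$ of positive integers, with $1+\#S_N=N^{o(1)}$, such that along this sequence
\begin{equation}\label{tail}
(1+\#S_N)^{30n}\sum_{i=0}^{2n}N^{2\beta_i+2}\sum_{m>N,\ m\notin S_N}\frac{|\hat p_i(m)|^2}{m^2}\le\delta,
\end{equation}
and, for $n+1\le i\le 2n$ and all arcs $\mathcal I$ of length at most $1/N$,
\begin{equation}\label{arc}
|p_i(\mathcal I)|\le N^{1/2-\beta_i-\eta}.
\end{equation}
Then every solution of \eqref{eq} exists on $\R$ and satisfies $\sup_{t}(|x(t)|+|\dot x(t)|)<\infty$. Moreover, outside every disc the time-{\rm1} map has invariant curves surrounding the origin. On each of them it is conjugate to an irrational rotation, and their rotation numbers form a set of positive measure.
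\end{theorem}

Condition \eqref{arc} is mild. Since $\beta_i\le3/2-1/n$, it holds for large $N$ whenever $p_i$ is a bounded function.

\begin{corollary}\label{classes}
Assume {\rm(H)} and {\rm(i)}, with $p_0$ arbitrary. The conclusions of Theorem \ref{main} hold in each of the following cases.

\noindent{\rm(a)} $\sum_{t\in\T}p_1(\{t\})^2<\delta$, and $\sum_{m\ge1}m^{2\beta_i}|\hat p_i(m)|^2<\infty$ for $2\le i\le2n$.

\noindent{\rm(b)} $p_i\in L^\infty$ for $i\ge n+1$, and there are $\varepsilon>0$ and a set $S$ of positive integers with $\#(S\cap[1,N])\le N^{o(1)}$ such that
\[\sum_{m\ge1,\ m\notin S}m^{2\beta_i+\varepsilon}|\hat p_i(m)|^2<\infty\qquad(1\le i\le 2n).\]
\end{corollary}

\begin{remark}
By the Sobolev embeddings, case (a) contains all the classes of \cite[Theorem 2]{Lai}. It also allows $p_1$ to be any measure without atoms, or to have infinitely many atoms. For $2\le i<1+n/2$ it allows any positive measure with finite Riesz energy of order $2(i-1)/n$. An example is the Cantor measure, when $2(i-1)/n<\log2/\log3$.

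Case (b) reaches far below the exponents $\beta_i$. For instance,
\[\ddot x+x^{2n+1}+x^{2n}\sum_{\nu\ge1}\nu^{-2}\cos(2\pi2^\nu t)=0\]
is Lagrange stable, although its coefficient is not H\"older continuous of any order.
\end{remark}

\begin{remark}
The general criterion \cite[Theorem 5]{Lai} is also a special case. There $p_0,p_1\in L^1$, and for $i\ge2$ one writes $p_i=Q_i+e_i\in L^2$, where $Q_i$ is a smooth Fourier truncation to $|m|\le N$. Along a sequence of $N$ it is assumed that $N^{\beta_i}\|e_i\|_2\to0$, that $N^{\beta_i-1/2}\|Q_i\|_\infty\to0$ for $i\le n$, and that $N^{\beta_i-3/2}\|Q_i'\|_\infty\to0$ for $i>n$.

The first assumption, with the Riemann--Lebesgue lemma for $p_0,p_1$, gives \eqref{tail} with $S_N=\emptyset$. The second is not needed. The third and the bound $\|Q_i\|_1=O(1)$ give $\|Q_i\|_\infty=O(N^{3/4-\beta_i/2})$. Hence $|p_i(\mathcal I)|=O(N^{-1/4-\beta_i/2})$, which implies \eqref{arc}. The weight $m^{-2}$ and the sets $S_N$ give a weakening of the kind suggested in a remark after that theorem.
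\end{remark}

We turn to the converse. Let $p_i\in C^2(\T)$, and put
\[H(x,y,t)=\frac{y^2}2+U(x,t),\qquad U(x,t)=\frac{x^{2n+2}}{2n+2}+\sum_{i=0}^{2n}p_i(t)\frac{x^{i+1}}{i+1}.\]
For $z=(x,y)$, the normalized energy gain of the $j$-th impulse is
\[\Delta_j(z)=\rho(z)^{-n-2}\big(H(\Phi_jz,t_j)-H(z,t_j)\big).\]
A {\it ray} is a curve $\{(AX_*,A^{n+1}Y_*):A>0\}$ with $\rho(X_*,Y_*)=1$.

\begin{theorem}\label{escape}
There is $M=M(n,t_1,\dots,t_k)$ with the following property. Assume {\rm(H)}, that $p_i\in C^2(\T)$, and that $\Phi_jz$ is not a negative multiple of $z$ when $|z|$ is large. Suppose that, for some $B\ge0$, each impulse is of one of two types, with limits taken as $\rho\to\infty$:

\noindent{\rm weak:} $\limsup|\Delta_j|\le B$;

\noindent{\rm strong:} $\liminf\Delta_j\ge M(1+B)$ along one ray, and $\limsup\Delta_j\le B$ along another.

\noindent If at least one impulse is strong, then \eqref{eq} has a solution with $\rho(x(t),\dot x(t))\asymp t^{1/n}$ as $t\to+\infty$.
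\end{theorem}

We call such a solution {\it escaping}. For polynomial impulses the two theorems leave only the value of a constant undecided when $n\ge2$.

\begin{corollary}\label{poly}
Let $p_i\in C^2(\T)$, let $I_j=\alpha_j$ be constants, and let $J_j=Q_j(x)$ be polynomials.

\noindent{\rm(a)} If some $Q_j$ has degree at least $2$, or if $n\ge2$ and some $\alpha_j\neq0$, then there is an escaping solution.

\noindent{\rm(b)} Let $\alpha_j=0$ and $Q_j=\sigma_jx+\sigma_j'$ for all $j$. If $\sum_{j=1}^k\sigma_j^2<\delta$, all solutions are bounded. If $\max_j|\sigma_j|\ge M_1$, where $M_1$ depends only on $n,t_1,\dots,t_k$, there is an escaping solution.
\end{corollary}

\begin{remark}
The impulse $I=0$, $J=\sigma x$ has size $\kappa=|\sigma|$. So for every $n$, the smallness in condition (i) cannot be replaced by finiteness.

This impulse satisfies the hypotheses of \cite[Theorem 2.1]{SCY} for every $\sigma$, and so does $J=\sigma x^2$ when $n\ge2$. Hence that theorem fails even with all $p_i=0$. Its proof applies the twist theorem to a map with twist of order $A^n$ and a perturbation that is only assumed small. Rescaling the action to make the twist of order one multiplies the perturbation of the action by $A^n$, and it is this product that has to be small.
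\end{remark}

\begin{remark}
Bounded non-constant kicks such as $J=\sin x$ are covered by neither theorem.
\end{remark}

\section{Solution operators and the time-1 map}

On an interval without impulse times, a solution is a pair $(x,y)$, with $x$ continuous and $y$ right-continuous and locally of bounded variation, such that
\[dx=y\,dt,\qquad dy=-x^{2n+1}dt-\sum_i x^i\,dp_i .\]
At $t_j$ the map $\Phi_j$ is applied.

Let $p_i=q_i\,dt+dP_i$, where $q_i$ is a trigonometric polynomial and $P_i$ is periodic, right-continuous and of bounded variation. We use the standard quasi-derivative
\begin{equation}\label{gauge}
v=y+\sum_iP_i(t)x^i .
\end{equation}
By the product rule, between impulses $(x,v)$ solves the Carath\'eodory system with Hamiltonian
\begin{equation}\label{Hv}
\frac12\Big(v-\sum_iP_i(t)x^i\Big)^2+\frac{x^{2n+2}}{2n+2}+\sum_iq_i(t)\frac{x^{i+1}}{i+1},
\end{equation}
and conversely. Local existence, uniqueness and preservation of area follow. Let $\Pi_t$ be the map $(x,y)(0)\mapsto(x,y)(t)$, where it is defined, and let $\Pi=\Pi_1$.

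\begin{lemma}\label{trap}
Let $\Gamma$ be a Jordan curve bounding the closed domain $\mathcal D$. Suppose that the solutions starting on $\Gamma$ exist and are uniformly bounded on $[0,1]$. Then so are those starting in $\mathcal D$. For $0\le t\le1$, the map $\Pi_t$ is an area-preserving homeomorphism of $\mathcal D$ onto the closed domain bounded by $\Pi_t\Gamma$.
\end{lemma}

\begin{proof}
Multiply \eqref{Hv} by a compactly supported cutoff, equal to one near a disc that contains the $(x,v)$-orbits of $\Gamma$. The solution operators of the modified system are compositions of flows, shears \eqref{gauge} and maps $\Phi_j$. They are therefore area-preserving homeomorphisms of the plane. They send $\mathcal D$ onto the closed domain bounded by the image of $\Gamma$, and in the variables $(x,v)$ this domain lies in the disc. So the orbits of $\mathcal D$ do not meet the region where the system was modified.
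\end{proof}

\section{Approximation and action-angle variables}

In Sections 4--7 we assume (i) and (ii) with $\delta\le1$, and $N$ is a large term of the given sequence. The constants $C$ depend only on $n$, and the constants $C_l$ only on $n$ and $l$. The required size of $N$ and the rates in $o(1)$ may depend on the equation. Put
\[n_*=6n,\qquad \Sigma=\{0\}\cup S_N\cup(-S_N),\qquad
\Lambda=C_0(\#\Sigma)^{n_*}N,\qquad A=\Lambda^{1/n}.\]
The constant $C_0=C_0(n)\ge1$ is fixed in Lemma \ref{res}. Note that $\Lambda=N^{1+o(1)}$.

Fix an even smooth function $0\le\zeta\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Define $q_i$ by
\[\hat q_i(m)=\hat p_i(m)\quad(m\in\Sigma),\qquad \hat q_i(m)=\zeta(m/N)\hat p_i(m)\quad(m\notin\Sigma).\]
Let $P_i$ be the right-continuous primitive of $p_i-q_i\,dt$ with mean zero, and set
\[a_i=\Lambda^{\beta_i-3/2}q_i,\qquad b_i=\Lambda^{\beta_i-1/2}P_i .\]

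\begin{lemma}\label{approx}
The frequencies of $a_i$ lie in $\Sigma+[-2N,2N]$, and
\[\sup_t\big(|a_i(t)|+|b_i(t)|\big)\le\Lambda^{-\eta+o(1)},\qquad \Lambda^3\sum_i\|b_i\|_{L^2}^2\le C\delta .\]
\end{lemma}

\begin{proof}
The first assertion is clear. For $i\le n$ we have $1/2-\beta_i-\eta>0$, so \eqref{arc} holds for all $i$ when $N$ is large. Let $w$ be its right side and let $\mathcal P$ be a primitive of $p_i$ on $\R$. Then
\[|\mathcal P(t-s)-\mathcal P(t)|\le(1+N|s|)w .\]
Let $K$ be the inverse Fourier transform of $\zeta$, and $K_N(s)=NK(Ns)$. If $S_N$ is empty, then $q_i=\mathcal P*K_N'$ and $P_i=\mathcal P-\mathcal P*K_N$. Since $\int K_N'=0$ and $\int K_N=1$, we get $|q_i|\le CNw$ and $|P_i|\le Cw$.

In general, the frequencies in $\pm S_N$ change $q_i$ by at most $\#\Sigma\,\|p_i\|$ and $P_i$ by at most $\#\Sigma\,\|p_i\|/N$, where $\|p_i\|$ is the total variation. Since $\beta_i-3/2\le-1/n$, the uniform bound follows.

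Finally, Parseval's identity and $2\beta_i+2\le5$ give
\[\Lambda^3\|b_i\|_{L^2}^2\le(\Lambda/N)^5N^{2\beta_i+2}\sum_{m>N,\ m\notin S_N}\frac{|\hat p_i(m)|^2}{m^2}.\]
As $(\Lambda/N)^5\le C(1+\#S_N)^{30n}$, the last claim follows from \eqref{tail}.
\end{proof}

Put $x=AX$ and $v=A^{n+1}Y$. Let $(X_0,Y_0)$ be the solution of $\dot X=Y$, $\dot Y=-X^{2n+1}$ starting at $(1,0)$, let $T_0$ be its period, and let $c=(n+2)/T_0$. The action-angle variables $(\theta,\lambda)\in\T\times(0,\infty)$ of \cite{DZ} are given by
\[X=(c\lambda)^{\frac1{n+2}}X_0(\theta T_0),\qquad Y=(c\lambda)^{\frac{n+1}{n+2}}Y_0(\theta T_0).\]
This change is symplectic and real analytic. It turns \eqref{Hv} into
\begin{equation}\label{H0}
\Lambda\big[h(\lambda)+V(\theta,\lambda,t)+Z(\theta,\lambda,t)\big],
\end{equation}
where $h(\lambda)=(c\lambda)^{(2n+2)/(n+2)}/(2n+2)$ and
\[V=\sum_ia_i\frac{X^{i+1}}{i+1},\qquad Z=-Y\sum_ib_iX^i+\frac12\Big(\sum_ib_iX^i\Big)^2 .\]
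Both $h'$ and $h''$ are positive. Below, $C^l$ norms involve the phase variables only, never $t$.

\section{Symplectic transformations}

Let $L=(\log\Lambda)^2$ and $\gamma=2n_*N/\Lambda$, so that $L/\gamma=\Lambda^{o(1)}$. Let $\Sigma_*$ be the set of sums of $n_*$ elements of $\Sigma$. Call $\mu_0\in[2,3]$ {\it nonresonant} if
\[|\ell h'(\mu_0)+m/\Lambda|\ge4\gamma\qquad\text{for all } m\in\Sigma_*,\quad 1\le|\ell|\le n_*L .\]

\begin{lemma}\label{res}
If $C_0(n)$ is large enough, the nonresonant points have measure at least $1/2$.
\end{lemma}

\begin{proof}
Take $C_0$ so large that $8\gamma\le h'(2)$, and fix $m$. If the inequality fails for some $\ell$ and $\mu_0$, then $|\ell|h'(2)/2\le|m|/\Lambda\le2|\ell|h'(3)$. The sum of $1/|\ell|$ over these $\ell$ is at most $C$, and each of them excludes a set of measure at most $C\gamma/|\ell|$. The total excluded measure is thus at most $C\gamma(\#\Sigma)^{n_*}=2n_*C/C_0$.
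\end{proof}

The first transformation removes the dependence of $V$ on the angle. It is a Poincar\'e--von Zeipel normal form with smoothed divisors, so that its terms are defined also at resonant actions. We need this in order to average over the action afterwards.

\begin{lemma}\label{nf}
There are a $1$-periodic symplectic change $(\phi,\mu)\mapsto(\theta,\lambda)$ on $\T\times[1,4]$ and functions $\bar h(\mu,t)$, $R(\phi,\mu,t)$ on the same domain with these properties.

\noindent{\rm(1)} As $N\to\infty$, the change tends to the identity and $\bar h$ tends to $h$, in every $C^l$ and uniformly in $t$.

\noindent{\rm(2)} $\int_0^1\|R(\cdot,\cdot,t)\|_{C^l}^2\,dt\le C_l(1+\delta\Lambda)$.

\noindent{\rm(3)} If $\mu_0$ is nonresonant, then for $|\mu-\mu_0|<\Lambda^{-1/4}$ the transformed Hamiltonian is $\Lambda\bar h(\mu,t)+\Lambda^{-1}R(\phi,\mu,t)$.
\end{lemma}

\begin{proof}
Write $G=\mathcal O(\Lambda^{-\sigma})$ if $\sup_t\|G\|_{C^l}\le\Lambda^{-\sigma+o(1)}$ for each $l$. Let $V^L$ be the part of the Fourier series of $V$ in $\theta$ with $|\ell|\le L$. Then $V^L=\mathcal O(\Lambda^{-\eta})$ by Lemma \ref{approx}. By analyticity, $V-V^L=\mathcal O(\Lambda^{-3})$.

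{\it The homological operator.} Put $\psi(u)=(1-\zeta(u))/(2\pi\ii u)$. Let $G(\theta,\mu,t)$ be a trigonometric polynomial in $(\theta,t)$, of degree at most $n_*L$ in $\theta$. Define $TG$ by deleting the modes with $\ell=0$ and multiplying each other mode $e^{2\pi\ii(\ell\theta+\xi t)}$ by
\[\gamma^{-1}\psi\big((\ell h'(\mu)+\xi/\Lambda)/\gamma\big).\]
The operator $T$ preserves real functions and creates no new frequencies. All derivatives of $\psi$ are in $L^2(\R)$. Hence $\psi=\hat g$ with $\int|s|^l|g(s)|\,ds<\infty$ for all $l$. The $\ell$-th Fourier coefficient of $TG$ in $\theta$ is
\[\int_\R g(\gamma s)\,e^{-2\pi\ii\ell h'(\mu)s}\,G_\ell(\mu,t-s/\Lambda)\,ds .\]
So in each $C^l$ norm $T$ loses only a fixed power of $L/\gamma$, and it preserves the classes $\mathcal O(\Lambda^{-\sigma})$.

Suppose now that the time frequencies of $G$ lie in $\Sigma_*+[-2n_*N,2n_*N]$, that $\mu_0$ is nonresonant, and that $|\mu-\mu_0|<\Lambda^{-1/4}$. Since $L\Lambda^{-1/4}=o(\gamma)$, every mode of $G$ with $\ell\ne0$ has $|\ell h'(\mu)+\xi/\Lambda|\ge2\gamma$. Therefore
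\begin{equation}\label{hom}
\big(h'(\mu)\partial_\theta+\Lambda^{-1}\partial_t\big)TG=G-\langle G\rangle,
\end{equation}
where $\langle G\rangle$ is the mean over $\theta$.

{\it The generating function.} We define $W_1,\dots,W_{n_*}$ recursively. Put $w(z)=\sum_\nu z^\nu\partial_\theta W_\nu$ and
\[\mathcal F(z)=h(\mu+w(z))+zV^L(\theta,\mu+w(z),t).\]
For $1\le\nu\le n_*$, the Taylor coefficient of $z^\nu$ in $\mathcal F$ is $h'(\mu)\partial_\theta W_\nu+G_\nu$, where $G_\nu$ involves only $W_1,\dots,W_{\nu-1}$. Set $W_\nu=-TG_\nu$.

Give $V^L$ and its derivatives weight one, and give $\partial_\theta W_\alpha$ weight $\alpha$. Then $G_\nu$ is a polynomial of weight $\nu$ in these functions, whose coefficients are smooth functions of $\mu$. By induction, $G_\nu$ and $W_\nu$ are $\mathcal O(\Lambda^{-\nu\eta})$ and have degree at most $\nu L$ in $\theta$. Also, each of their time frequencies is a sum of $\nu$ elements of $\Sigma+[-2N,2N]$. Since $0\in\Sigma$, identity \eqref{hom} applies to every $G_\nu$.

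Let $W=\sum_\nu W_\nu$ and $\bar h=h+\sum_\nu\langle G_\nu\rangle$, and define the change by
\[\lambda=\mu+W_\theta(\theta,\mu,t),\qquad \phi=\theta+W_\mu(\theta,\mu,t).\]
Property (1) follows. Next put
\[E=h(\mu+W_\theta)+V(\theta,\mu+W_\theta,t)-h(\mu)-\sum_\nu\big(h'(\mu)\partial_\theta W_\nu+G_\nu\big).\]
Every term of $\mathcal F^{(n_*+1)}(z)$, $0\le z\le1$, has weight at least $n_*+1$, and $(n_*+1)\eta>2$. By Taylor's formula, $\|E\|_{C^l}\le\Lambda^{-2}$ for large $N$. Define
\[R=\Lambda^2\big(E+Z(\theta,\mu+W_\theta,t)\big),\]
expressed in $(\phi,\mu)$. Then $\|R\|_{C^l}\le C_l(1+\Lambda^2\sum_i|b_i(t)|)$, and Lemma \ref{approx} gives (2). The transformed Hamiltonian is \eqref{H0} plus $W_t$, so \eqref{hom} gives (3).
\end{proof}

The remainder $R$ need not be small. Its effect along an unperturbed orbit is measured by
\[\Theta(t,\mu)=\Lambda\int_0^t\bar h_\mu(\mu,s)\,ds,\qquad
F(\varphi,t,\mu)=\int_0^tR_\phi(\Theta(s,\mu)+\varphi,\mu,s)\,ds .\]
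By Lemma \ref{nf}(2),
\begin{equation}\label{crude}
\|F(\cdot,t,\mu)\|_{C^6(\T)}\le C\Lambda^{1/2}\qquad(0\le t\le1).
\end{equation}

\begin{lemma}\label{select}
There is a nonresonant $\mu_0$ such that $f(t)=\|F(\cdot,t,\mu_0)\|_{C^6(\T)}$ satisfies
\[f(1)^2+\int_0^1f(t)^2dt\le C\delta .\]
\end{lemma}

\begin{proof}
Fix $t\in[0,1]$. Let $R_\ell$ be the Fourier coefficients of $R$ in $\phi$, and put
\[F_\ell(\mu)=\int_0^tR_\ell(\mu,s)e^{2\pi\ii\ell\Theta(s,\mu)}ds,\qquad m(s)=\|R(\cdot,\cdot,s)\|_{C^{11}} .\]
Then $\|F\|_{C^6(\T)}^2\le C\sum_{\ell\ne0}\ell^{16}|F_\ell|^2$ and $\|R_\ell(\cdot,s)\|_{C^2}\le C|\ell|^{-9}m(s)$.

Take a smooth $\chi\ge0$, supported in $(1,4)$ and equal to one on $[2,3]$. We have
\[\Theta(s,\mu)-\Theta(s',\mu)=\Lambda(s-s')\Omega(\mu),\]
where $\Omega$ is the mean of $\bar h_\mu$ over the times between $s'$ and $s$. By Lemma \ref{nf}(1), $\Omega'\ge1/C$ and $\|\Omega\|_{C^3}\le C$. Expanding the square and integrating twice by parts in $\mu$, we get
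\[\int\chi|F_\ell|^2d\mu\le\frac C{\ell^{18}}\int_0^1\!\!\int_0^1\frac{m(s)m(s')}{(1+\Lambda|s-s'|)^2}\,ds\,ds'
\le\frac C{\ell^{18}\Lambda}\int_0^1m(s)^2ds .\]
Summing over $\ell$ gives $\int_2^3\|F(\cdot,t,\mu)\|_{C^6(\T)}^2d\mu\le C\delta$ for large $N$, uniformly in $t$. Integrate this in $t$, add its value at $t=1$, and use Lemma \ref{res}.
\end{proof}

Fix this $\mu_0$ and omit it from $\Theta$ and $F$. For $0\le t\le1$, the second transformation is
\begin{equation}\label{second}
\phi=\Theta(t)+\varphi,\qquad \mu=\mu_0+u/\Lambda,\qquad u=r-F(\varphi,t).
\end{equation}
By \eqref{crude}, the annulus $|r|\le3$ lies in $|\mu-\mu_0|\le C\Lambda^{-1/2}$, where Lemma \ref{nf}(3) applies.

\begin{lemma}\label{final}
Between impulses, on $|r|\le3$, the system in $(\varphi,r)$ has Hamiltonian
\[\tfrac12\bar h_{\mu\mu}(\mu_0,t)r^2+\mathcal K(\varphi,r,t),\qquad\text{with}\quad\int_0^1\|\mathcal K\|_{C^6}\,dt\le C\sqrt\delta .\]
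\end{lemma}

\begin{proof}
In the variables $(\varphi,u)$ the Hamiltonian is
\[\Lambda^2\big[\bar h(\mu_0+u/\Lambda,t)-\bar h(\mu_0,t)-\bar h_\mu(\mu_0,t)u/\Lambda\big]+R(\Theta+\varphi,\mu_0+u/\Lambda,t).\]
Since $F_t=R_\phi(\Theta+\varphi,\mu_0,t)$, passing to $(\varphi,r)$ subtracts $R(\Theta+\varphi,\mu_0,t)$. By Taylor's formula the result is
\[u^2h^\flat(u/\Lambda,t)+\Lambda^{-1}u\,R^\flat(\varphi,u/\Lambda,t),\qquad u=r-F(\varphi,t).\]
Here $h^\flat(0,t)=\frac12\bar h_{\mu\mu}(\mu_0,t)$, $\|h^\flat\|_{C^7}\le C$ and $\|R^\flat\|_{C^6}\le C\|R\|_{C^7}$. As a function of $(\varphi,r)$, $u$ satisfies $\|u\|_{C^6}\le C(1+f)$ and $\|u/\Lambda\|_{C^6}\le C\Lambda^{-1/2}$. Hence
\[\|\mathcal K\|_{C^6}\le C\Big[f+f^2+\Lambda^{-1/2}(1+f^2)+\Lambda^{-1}(1+f)\|R\|_{C^7}\Big].\]
Integrate in $t$, and apply the Cauchy--Schwarz inequality with Lemmas \ref{nf}(2) and \ref{select}.
\end{proof}

\section{Estimates of the impulses in the new variables}

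\begin{lemma}\label{imp}
In the variables $(\varphi,r)$, on $|r|\le3$, the $j$-th impulse differs from the identity by at most $C\kappa_j+o(1)$ in $C^5$.
\end{lemma}

\begin{proof}
In the variables $(x/A,\,y/A^{n+1})$ the impulse is $\mathrm{id}+w$, where
\[w(X,Y)=\big(A^{-1}I_j(AX,A^{n+1}Y),\ A^{-n-1}J_j(AX,A^{n+1}Y)\big).\]
By the definition of $\kappa_j$, we have $\|w\|_{C^5}\le(C\kappa_j+o(1))/\Lambda$ on the annulus $\frac12\le\lambda\le5$.

Put $\tilde\mu=\mu_0+r/\Lambda$. Let $\Psi$ be the change from $(\varphi,\tilde\mu)\in\T\times[\frac32,\frac72]$ to $(x/A,\,y/A^{n+1})$ at time $t_j$. It is composed of the shear by $F/\Lambda$, a rotation, the change in Lemma \ref{nf}, the action-angle map, and the shear by $\sum_ib_i(t_j)X^i$. By \eqref{crude} and Lemmas \ref{approx} and \ref{nf}, the derivatives of $\Psi$ and $\Psi^{-1}$ of orders one to six are bounded by $C$. The identity
\[\Psi^{-1}\circ(\mathrm{id}+w)\circ\Psi-\mathrm{id}=\int_0^1D\Psi^{-1}(\Psi+s\,w\circ\Psi)\,(w\circ\Psi)\,ds\]
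shows that the jumps of $\varphi$ and $\tilde\mu$ are at most $(C\kappa_j+o(1))/\Lambda$ in $C^5$, for $|\tilde\mu-\mu_0|\le\frac14$. Passing from $\tilde\mu$ to $r$ multiplies the second jump by $\Lambda$. Otherwise it only introduces factors $\Lambda^{-1}$ in derivatives.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Moser's twist theorem in the $C^5$ form of \cite{Mos,Rus}.

\medskip\noindent{\bf Twist theorem.} {\it Given $0<\tau_-\le\tau_+$, there is $\varepsilon_0>0$ with the following property. Consider a map
\[\phi_1=\phi+\alpha+\tau u+g_1(\phi,u),\qquad u_1=u+g_2(\phi,u)\]
on $\T\times[-1,1]$, with $\alpha\in\R$, $\tau_-\le\tau\le\tau_+$ and $\|g_1\|_{C^5}+\|g_2\|_{C^5}\le\varepsilon_0$. Suppose that every non-contractible Jordan curve meets its image. Then the map has non-contractible invariant curves on which it is conjugate to Diophantine rotations, for a set of rotation numbers of positive measure.}
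\medskip

The constant $\varepsilon_0$ is uniform because $(\alpha\bmod1,\tau)$ ranges over a compact set.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau(t)=\int_0^t\bar h_{\mu\mu}(\mu_0,s)\,ds$, and replace $\varphi$ by $\varphi-\tau(t)r$. This removes the quadratic part of the Hamiltonian in Lemma \ref{final}. Take $\delta$ small. By Gronwall's inequality applied to the variational equations, the flow over an interval without impulses differs from the identity in $C^5$ by at most $C\int\|\mathcal K\|_{C^6}dt$, the integral being taken over that interval. Lemma \ref{imp} gives the corresponding bound for the impulses.

If $\|w_2\|_{C^5}\le1$, then
\[\|(\mathrm{id}+w_1)\circ(\mathrm{id}+w_2)-\mathrm{id}\|_{C^5}\le\|w_2\|_{C^5}+C\|w_1\|_{C^5}.\]
So the errors add up, with a constant independent of $k$. Solutions starting in $|r|\le1$ therefore stay in $|r|\le2$ up to time one, and the total error is at most $C\sqrt\delta$.

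At $t=0$ we have $(\varphi,r)=(\phi,u)$. At $t=1$ we undo \eqref{second}, using $f(1)\le C\sqrt\delta$. The coordinates $(\phi,u)$ are periodic in time, and in them $\Pi$ has the form
\[\phi_1=\phi+\Theta(1)+\tau(1)u+g_1,\qquad u_1=u+g_2,\qquad \|g_1\|_{C^5}+\|g_2\|_{C^5}\le C\sqrt\delta\]
on $|u|\le1$. Since $\tau(1)=h''(\mu_0)+o(1)$, the twist lies in a compact subinterval of $(0,\infty)$ that depends only on $n$.

A non-contractible Jordan curve in this annulus and its image both surround the origin of the $(x,y)$-plane. By Lemma \ref{trap} they enclose the same area, so they meet. Now fix $\delta=\delta(n)$ so small that the twist theorem applies. We obtain the asserted invariant curves for every large $N$ in the sequence.

Let $\Gamma$ be one of them, bounding the closed domain $\mathcal D$. For $0\le t\le1$, the curve $\Pi_t\Gamma$ surrounds the origin and lies in $A/C\le\rho\le CA$. By Lemma \ref{trap}, $\Pi$ maps $\mathcal D$ bijectively onto itself, and
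\[\{\rho<A/C\}\subset\Pi_t\mathcal D\subset\{\rho\le CA\}.\]
Any initial point, at any initial time, lies in this periodic family of domains once $N$ is large. Its solution therefore exists on $\R$ and is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
The term $i=0$ of the sum in \eqref{tail} is always $O(N^{-2/n})$, because $\hat p_0$ is bounded.

(a) Take $S_N=\emptyset$. For $i\ge2$, the $i$-th term is at most $\sum_{m>N}m^{2\beta_i}|\hat p_i(m)|^2$, which tends to zero. By Wiener's theorem, the averages $N^{-1}\sum_{1\le m\le N}|\hat p_1(m)|^2$ tend to $\sum_tp_1(\{t\})^2$. Summation by parts shows that $N\sum_{m>N}m^{-2}|\hat p_1(m)|^2$ has the same limit. This proves \eqref{tail}. For $i\ge n+2$ we have $\beta_i>1/2$, so $p_i$ is bounded. For $i=n+1$ we have $p_i\in L^2$, so $|p_i(\mathcal I)|=O(N^{-1/2})$. This proves \eqref{arc}.

(b) Take $S_N=S\cap[1,N^6]$. For $i\ge1$, the frequencies outside $S$ contribute $O(N^{-\varepsilon})$ to the sum in \eqref{tail}, and those above $N^6$ contribute $O(N^{-1})$. The factor in front is $N^{o(1)}$.
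\end{proof}

\section{Proof of Theorem \ref{escape}}

Here constants and error terms may depend on the equation unless stated otherwise. For fixed $t$, the high level sets of $H(\cdot,\cdot,t)$ are closed curves. Let $\mathcal J$ be the enclosed area, and let $\vartheta$ be the conjugate angle, measured from the positive $x$-axis and lifted to $\R$. We use $\omega=h'(\mathcal J)$ as the radial coordinate, with $h$ as in Section 4. Then $\omega\asymp\rho^n$.

\begin{lemma}\label{flow}
Fix $D'>0$ and an interval $[s,t]$ of length at most one with no impulse time in its interior. As $w\to\infty$, the flow from $s$ to $t$ has the form
\[\omega\mapsto\omega+o(1),\qquad \vartheta\mapsto\vartheta+\Xi(w)+(t-s)(\omega-w)+o(1),\]
uniformly on $|\omega-w|\le D'$, where $\Xi(w)$ does not depend on $(\vartheta,\omega)$.
\end{lemma}

\begin{proof}
Let $\Lambda=A^n=w$, and rescale by $x=AX$, $y=A^{n+1}Y$. The coefficients become $a_i=A^{i-2n-1}p_i$, so the vector $a=(a_i)$ satisfies $|a|+|\dot a|+|\ddot a|=O(1/A)$. The variables $\vartheta$ and $\mu=A^{-n-2}\mathcal J$ depend smoothly on $(X,Y,a)$, and $\omega=\Lambda h'(\mu)$. In these variables the Hamiltonian is
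\[\Lambda\tilde h(\mu,a)+\dot a\cdot g(\vartheta,\mu,a),\]
where $\tilde h(\mu,0)=h(\mu)$, and $g$ is smooth and periodic in $\vartheta$.

Thus $\dot\mu=-\dot a\cdot g_\vartheta$ and $\dot\vartheta=\Lambda\tilde h_\mu+O(1/A)$. It follows that
\[\frac d{dt}\Big(\mu+\frac{\dot a\cdot g}{\Lambda\tilde h_\mu}\Big)=O\Big(\frac1{A\Lambda}\Big).\]
So $\omega$ changes by $O(1/A)$, and $\vartheta$ changes by $\Lambda\int_s^t\tilde h_\mu(\mu(s),a(t'))\,dt'+O(1/A)$. The derivative of this integral term with respect to $\omega(s)$ is $(t-s)(1+O(1/A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escape}]
{\it Effect of an impulse.} The same rescaling shows that $\omega$, as a function of the energy at a fixed time, is increasing with derivative $(c_n+o(1))\rho^{-n-2}$. Here $c_n>0$ depends only on $n$. Put
\[b=c_nB+1,\qquad K=c_nM(1+B)-1 .\]
Far from the origin, a weak impulse changes $\omega$ by at most $b-\frac12$. A strong impulse raises $\omega$ by at least $K$ on one ray, and by at most $b$ on another.

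Since $\Phi_jz$ is not a negative multiple of $z$, the impulse has a continuous lift that moves the polar angle by less than half a turn. The angle $\vartheta$ differs from the clockwise polar angle, measured in turns, by less than one. Hence this lift changes $\vartheta$ by at most $3$.

Finally, $\vartheta-\theta\to0$ at infinity, where $\theta$ is the unperturbed angle, and $\theta$ is constant on rays. So a distant arc on which $\vartheta$ varies by $2$ meets every ray.

{\it Admissible arcs.} Let $\tau=\min_j(t_{j+1}-t_j)$ and $D=2kb+(6k+5)/\tau$. Choose $M=M(n,t_1,\dots,t_k)$ so large that
\[K\ge2D+(2k+1)b\qquad\text{for all }B\ge0 .\]
Call an arc {\it $w$-admissible} if it lies in the strip $w\le\omega\le w+D$, joins its two sides, and $\vartheta$ oscillates by at most $8$ on it.

Let $w$ be large. Take a $w$-admissible arc just after a strong impulse, and follow it until just before the next strong impulse. The elapsed time is between $\tau$ and $1$, and at most $k-1$ weak impulses occur. By Lemma \ref{flow}, $\omega$ changes by at most $kb$ along each orbit. The two endpoints therefore keep a difference of at least $D-2kb$ in $\omega$. At the end, the angle of the upper endpoint exceeds that of the lower one by at least
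\[-8+\tau(D-2kb)-6(k-1)-1=2 .\]
So the transported arc has a subarc on which $\vartheta$ ranges over an interval of length exactly $2$. This subarc meets both rays of the coming strong impulse.

After that impulse, $\vartheta$ oscillates by at most $8$ on the image of the subarc. The image contains a point with $\omega\le w':=w+D+(k+1)b$, and a point with $\omega\ge w-kb+K\ge w'+D$. Hence it contains a $w'$-admissible arc.

{\it Conclusion.} Start just after a strong impulse, with a segment $\vartheta=0$, $w_0\le\omega\le w_0+D$, where $w_0$ is large. Iterating the step above gives a nested sequence of compact subarcs of this segment. Take a common point. After the $\nu$-th subsequent strong impulse, its orbit has $\omega\in[w_\nu,w_\nu+D]$, where
\[w_\nu=w_0+\nu\big(D+(k+1)b\big).\]
Between strong impulses, $\omega$ changes by at most $kb$. Thus $\omega(t)\asymp t$, that is, $\rho\asymp t^{1/n}$.
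\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
The maps $\Phi_j$ are area-preserving diffeomorphisms. If $\Phi_jz=-sz$ with $s>0$, then $|x|\le|\alpha_j|$ and $|y|\le|Q_j(x)|$, so $z$ lies in a bounded set. The energy gain is
\[\rho^{n+2}\Delta_j=yQ_j(x)+\tfrac12Q_j(x)^2+U(x+\alpha_j,t_j)-U(x,t_j).\]
On the ray $x=0$, $y>0$, we have $\Delta_j\to0$.

(a) Suppose that $\deg Q_j\le1$, and that $\alpha_j=0$ or $n=1$. Then $\Delta_j$ is bounded at infinity. For any other $j$, choose a ray with $X_*Y_*\ne0$, $\alpha_jX_*\ge0$, and $Y_*Q_j(AX_*)\ge0$ for large $A$. Along it,
\[\Delta_j\ge A^{-1}|Y_*Q_j(AX_*)|+\tfrac12|\alpha_j||X_*|^{2n+1}A^{n-1}\longrightarrow\infty .\]
So Theorem \ref{escape} applies with a sufficiently large $B$.

(b) For stability, regard the kicks as atoms of $p_1$ and $p_0$, of masses $-\sigma_j$ and $-\sigma_j'$. Corollary \ref{classes}(a) then applies with no further impulses.

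For escape, let $c_*$ be the maximum of $|XY|$ on $\rho(X,Y)=1$. Then $\limsup|\Delta_j|=c_*|\sigma_j|$, and $\Delta_j\to c_*|\sigma_j|$ along a suitable ray. Put $B_0=0$, $B_{\nu+1}=M(1+B_\nu)$ and $M_1=B_k/c_*$, where we may assume $M\ge1$. If $\max_j|\sigma_j|\ge M_1$, then one of the $k$ intervals $(B_\nu,B_{\nu+1})$, $0\le\nu<k$, contains none of the numbers $c_*|\sigma_j|$. Theorem \ref{escape} applies with $B=B_\nu$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CS} L. Chen, J. Shen, Invariant tori of impulsive Duffing-type equations via KAM technique, arXiv:1706.08660.
\bibitem{DZ} R. Dieckerhoff, E. Zehnder, Boundedness of solutions via the twist-theorem, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 79--95.
\bibitem{HSS} X. He, Y. Sun, J. Shen, Lagrange stability for a class of impulsive Duffing-type equations with low regularity, Electron. J. Qual. Theory Differ. Equ. 2024, No. 9, 1--22.
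\bibitem{LL} S. Laederich, M. Levi, Invariant curves and time-dependent potentials, Ergodic Theory Dynam. Systems 11 (1991), 365--378.
\bibitem{Lai} S. Lai, Sharp thresholds for global boundedness in the Dieckerhoff--Zehnder equation, arXiv:2612.16416.
\bibitem{LY} M. Levi, J. You, Oscillatory escape in a Duffing equation with a polynomial potential, J. Differential Equations 140 (1997), 415--426.
\bibitem{Lit} J. Littlewood, Some Problems in Real and Complex Analysis, Heath, Lexington, MA, 1968.
\bibitem{Mor} G. Morris, A case of boundedness in Littlewood's problem on oscillatory differential equations, Bull. Austral. Math. Soc. 14 (1976), 71--93.
\bibitem{Mos} J. Moser, Stable and Random Motions in Dynamical Systems, Ann. of Math. Studies 77, Princeton University Press, 1973.
\bibitem{NL} Y. Niu, X. Li, Boundedness of solutions in impulsive Duffing equations with polynomial potentials and $C^1$ time dependent coefficients, arXiv:1706.06460.
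\bibitem{Rus} H. R\"ussmann, Kleine Nenner I: \"Uber invariante Kurven differenzierbarer Abbildungen eines Kreisringes, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1970), 67--105.
\bibitem{SCY} J. Shen, L. Chen, X. Yuan, Lagrange stability for impulsive Duffing equations, arXiv:1806.00577.
\bibitem{WY} Y. Wang, J. You, Boundedness of solutions for polynomial potentials with $C^2$ time dependent coefficients, Z. Angew. Math. Phys. 47 (1996), 943--952.
\bibitem{Y98} X. Yuan, Invariant tori of Duffing-type equations, J. Differential Equations 142 (1998), 231--262.
\bibitem{Y17} X. Yuan, Boundedness of solutions for Duffing equation with low regularity in time, Chin. Ann. Math. Ser. B 38 (2017), 1037--1046.
\end{thebibliography}

\end{document}
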